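\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\T}{\langle T\rangle}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title{Choptuik Collapse With the Full Four-Dimensional\\ Quantum Stress Tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study quantum corrections to the critical collapse of a massless scalar field, using the exact Choptuik solution and the conserved four-dimensional renormalized stress tensor in arbitrary Hadamard states. For a minimally coupled quantum scalar field we prove that the rescaled stress tensor grows at least linearly with the number of echoes. Hence no state gives the echo-periodic tensor that was recently conjectured. We then prove, without perturbation theory or symmetry assumptions, that no solution of the semi-classical Einstein equation for this field contains arbitrarily small Choptuik echoes. For a quantum Dirac field we determine the leading stress tensor and prove that it forgets the state. Its first order back-reaction is a sum of classical growing modes, which a shift of the initial data removes, and a remainder that scales as the inverse square of the echo size up to logarithms. In the absence of resonance this remainder is universal.
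\end{abstract}

\section{Introduction}

A spherical pulse of a massless scalar field either disperses or collapses, according to its strength $p$ \cite{christ}. Choptuik \cite{chop} examined the threshold $p=p^*$ numerically and found that
\begin{itemize}
\item near critical evolutions approach one universal solution;
\item this solution is discretely self similar (DSS), recurring on scales reduced by $e^{-\Delta}$, with $\Delta\approx3.44$;
\item the black hole mass scales as $(p-p^*)^\gamma$, with $\gamma\approx0.37$.
\end{itemize}
Gundlach \cite{gundlach} traced the last property, numerically, to a single unstable mode with exponent $1/\gamma\approx2.67$. Reiterer \& Trubowitz \cite{rt} gave a computer assisted proof that the DSS solution exists.

Its curvature is unbounded, so quantum effects must be considered. We describe them by
\begin{equation}
G_{\mu\nu}=8\pi\left(T^{\rm cl}_{\mu\nu}+\alpha\T_{\mu\nu}\right). \label{eq:sce}
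\end{equation}
Here $G=c=1$, the tensor $\T$ belongs to one quantum field with $\hbar$ factored out, and $\alpha$ is $\hbar$ times the number of such fields.

Chiba \& Siino \cite{chiba} argued that the length $\sqrt\alpha$ destroys the critical behavior. Ayal \& Piran \cite{ap} solved a model of Eq.~(\ref{eq:sce}) numerically. They found that echoing survives while quantum effects are weak, and that changing $\alpha$ acts like changing $p$. Their $\T$ was a two-dimensional expression with a cutoff, and it violates the Bianchi identity near the origin. Later simulations used Pauli--Villars fields of finite mass \cite{berczi}.

Analytic work has led to two different pictures. Brady \& Ottewill \cite{bo} found a logarithmically enhanced term in $\T$ for conformal fields on continuously self similar backgrounds. Zahn \cite{zahn} extended this to general coupling and to DSS, assuming that the state is self similar. He argued, explicitly without proof, that positivity should keep other states from cancelling the term. Toma\v{s}evi\'c \& Wu \cite{tw} used an $s$-wave theory on continuously self similar models, where the term is absent, and obtained a threshold shift and a mass gap. Wu \cite{wu} recently built smooth, echo-periodic $s$-wave sources on a DSS background in large dimension. He conjectured that the stress tensor on the four-dimensional Choptuik spacetime behaves in the same way.

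We work on that spacetime itself, keep all angular modes, and do not assume that the state is self similar. Theorem~\ref{th:lower} proves that no Hadamard state cancels the logarithm, which excludes Wu's periodic form for the four-dimensional field. Theorem~\ref{th:exact} shows that Choptuik echoing must end in every exact solution of Eq.~(\ref{eq:sce}) with a quantum scalar field. Theorem~\ref{th:dirac} gives the asymptotics of $\T$ for a Dirac field in every Hadamard state. Theorem~\ref{th:back} derives from this a precise first order form of the Ayal--Piran equivalence between $\alpha$ and a change of initial data.

Sections 2 and 3 set up the classical and semi-classical problems. Section 4 contains the estimates, Section 5 the theorems, and Section 6 a summary. The curvature terms on the axis are computed in Appendix A.

\section{The Classical Critical Solution}

We use the following form of the existence theorem (\cite{rt}, main result and Secs.~2.1--2.2). Let $(\tau,x)\in\mathbb R\times\mathbb R^3$, with $\xi=|x|<41/40$, and let $\Theta(\tau,x)=(\tau+2\pi,x)$. There are constants $K=\Delta/2\approx1.7227$ and $\mu\approx0.1683$, and real analytic, rotation invariant functions $Q,\zeta,\phi$, with $\mu+Q\xi^2>0$ and
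\[
Q\circ\Theta=Q,\qquad \zeta\circ\Theta=\zeta+K,\qquad \phi\circ\Theta=-\phi\not\equiv0 .
\]
They define a metric by
\begin{gather}
g_*^{-1}=e^{2\zeta}\Big(-e_0\otimes e_0+\sum_ie_i\otimes e_i\Big),\nonumber\\
e_0=\partial_\tau+\mu x^j\partial_j,\qquad
e_i=\mu\partial_i+Qx^j(x^j\partial_i-x^i\partial_j), \label{eq:frame}
\end{gather}
which satisfies $R_{\mu\nu}=2\phi_{,\mu}\phi_{,\nu}$ and $\Box\phi=0$. Thus $\Theta^*g_*=e^{-2K}g_*$. We call one application of $\Theta$ an echo.

The area radius is $r=e^{-\zeta}\xi/(\mu+Q\xi^2)$. The functions $u_\pm=-(1\pm\xi)e^{-\mu\tau}$ are null coordinates, with $u_+$ constant on outgoing rays. The past light cone of the singularity is $\xi=1$. Each cylinder $\xi={\rm const}>1$ is spacelike, and causal curves cross it only outwards. Therefore $\cM=\{\tau>-1,\ \xi<41/40\}$ is globally hyperbolic, and $\Theta$ maps it onto a causally convex subset of itself. We fix any $\rho\in(1,41/40)$ and put
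\[
B=\{x:\xi\le\rho\},\qquad \cO=\{0<\tau<4\pi,\ \xi<\rho\}.
\]

Two elementary facts will be needed. First, \emph{$\phi$ is not constant on the axis}. A constant value would have to be zero, since $\phi\circ\Theta=-\phi$. By analyticity we would then have $\phi=c(\tau)\xi^{2j}+O(\xi^{2j+2})$, with $j\ge1$ and $c\not\equiv0$. The term of order $\xi^{2j-2}$ in $\Box\phi=0$ gives $2j(2j+1)c=0$, a contradiction.

Second, \emph{$r$ increases strictly along outgoing rays in $\xi\le1$}. The equation $R_{\theta\theta}=0$ says that the two-dimensional wave operator applied to $r^2$ gives $2$. Hence $\partial r^2/\partial u_-$ decreases strictly along ingoing rays. Every such ray with $u_-<0$ ends on the axis, where this quantity vanishes, so it is positive before that. On $u_-=0$ it is non-negative by continuity and strictly decreasing, hence again positive.

\section{The Renormalized Stress Tensor \& The Semi-Classical Equations}

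The quantum field is either a massless minimally coupled scalar $\chi$ or a massless Dirac field $\psi$. All states are Hadamard. They need not be pure or quasi-free. We fix a point-splitting prescription and take the length $\ell$ in its Hadamard parametrix as the unit of length. We use three standard properties \cite{hw,dhp,bd}.
\begin{itemize}
\item $\T$ is local, covariant, smooth and conserved.
\item The two-point functions of two states differ by a smooth solution of the field equation in each argument. Their stress tensors differ by the coincidence limit of a fixed differential operator applied to this bisolution.
\item Identify states for $L^2g$ with states for $g$, for constant $L$, by multiplying $\chi$ by $L$ and $\psi$ by $L^{3/2}$. Then
\begin{equation}
\T_{\mu\nu}[L^2g]=L^{-2}\left(\T_{\mu\nu}[g]-A_{\mu\nu}[g]\log L\right). \label{eq:scale}
\end{equation}
\end{itemize}
Let $H^{(1)}$ and $H^{(2)}$ be the variations of $\int R^2$ and $\int R_{\mu\nu}R^{\mu\nu}$ with respect to $g^{\mu\nu}$. The scaling anomaly is
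\begin{equation}
A^{\rm scalar}=\frac{H^{(1)}+2H^{(2)}}{960\pi^2},\qquad
A^{\rm Dirac}=\frac{3H^{(2)}-H^{(1)}}{240\pi^2}. \label{eq:A}
\end{equation}
The first is a positive multiple of the tensor $V_{\mu\nu}$ of \cite{zahn}. The second is a multiple of the Bach tensor.

For a state $\omega$ on $(\cM,g_*)$ we define the rescaled stress tensor of the $n$th echo by
\[
T_n=e^{-2Kn}(\Theta^n)^*\T_\omega .
\]
Let $\omega_n$ be the state on $(\cM,g_*)$ obtained by pulling $\omega$ back with $\Theta^n$ and rescaling. Equation~(\ref{eq:scale}) gives
\begin{equation}
T_n=\T_{\omega_n}+nKA,\qquad A=A[g_*]. \label{eq:Tn}
\end{equation}
If $\omega_n=\omega$ this is Zahn's formula. In general the first term could compete with the second, and our task is to control it. Starting the collapse at a macroscopic size $L_0$ only adds an overall factor and replaces $nK$ by $nK-\log L_0$.

For spherical back-reaction we use Bondi coordinates, as in \cite{christ}. They are regular on $\xi\le1$ by the second fact of Section 2. We write
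\[
ds^2=-ab\,du^2-2a\,du\,dr+r^2d\Omega^2,\qquad h=(r\phi)_{,r},
\]
with $a=b=1$ on the axis. Let ${\rm tr}_2$ denote the trace over the $(u,r)$ plane. With $\phi$ as the classical matter, Eq.~(\ref{eq:sce}) and $\Box\phi=0$ give
\begin{gather*}
(\log a)_{,r}=r\phi_{,r}^2+4\pi\alpha r\T_{rr},\qquad
(rb)_{,r}=a\left(1+4\pi\alpha r^2\,{\rm tr}_2\T\right),\\
2h_{,u}-bh_{,r}=b_{,r}(h-\phi).
\end{gather*}
Since $\T$ is conserved and smooth at the origin, the other Einstein equations follow from the Bianchi identity. No cutoff is involved.

Now replace $h$ by $h+\alpha h_1$, and likewise for $a,b,\phi$, where symbols without a subscript refer to the critical solution. To first order in $\alpha$,
\begin{subequations}\label{eq:lin}
\begin{align}
(r\phi_1)_{,r}&=h_1,\\
(a_1/a)_{,r}&=2\phi_{,r}(h_1-\phi_1)+4\pi r\T_{rr},\\
(rb_1)_{,r}&=a_1+4\pi ar^2\,{\rm tr}_2\T,\\
2h_{1,u}-bh_{1,r}-b_{,r}h_1&=-b_{,r}\phi_1+b_1h_{,r}+rb_{1,r}\phi_{,r}. \label{eq:transport}
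\end{align}
\end{subequations}
The first three equations are integrated outwards from the axis. The value of $h_1$ on the initial cone is free.

\section{Analytic Scheme}

We need the sign of $A$, a lower bound on the energy density, a decay estimate, and a spectral property of Eqs.~(\ref{eq:lin}). Constants $C$ may change from line to line.

\begin{lemma}\label{lem:sign}
For the scalar field there are axis points in $\cO$ and unit timelike vectors at them on which $A$ is positive, and others on which it is negative. For the Dirac field $A\not\equiv0$.
\end{lemma}

\begin{proof}
Let $t$ be proper time on the axis and let $q=\sqrt2\,d\phi/dt$. Let $v$ be the null vector formed by adding a unit spatial vector to $\partial_t$. Appendix A shows that
\begin{equation}
A^{\rm scalar}(v,v)=\frac{16\dot q^2+48q\ddot q-33q^4}{4320\pi^2},\qquad
A^{\rm Dirac}(v,v)=\frac{3q\ddot q-4\dot q^2-3q^4}{270\pi^2}. \label{eq:axis}
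\end{equation}
The function $q$ is analytic, is not identically zero, and changes sign under $\Theta$. At a maximum of $|q|$ between two zeros we have $\dot q=0$ and $q\ddot q\le0$, so both expressions are negative. Near a zero, $q\approx c(t-t_0)^j$ with $j\ge1$. The first numerator then has the positive leading term
\[
c^2\left[16j^2+48j(j-1)\right](t-t_0)^{2j-2}.
\]
These signs persist for timelike vectors close to $v$. They are also preserved by $\Theta$, so the points can be taken in $\cO$.
\end{proof}

The next lemma is the absolute quantum energy inequality of Fewster \& Smith \cite{fs}. We go through their argument because we need a constant that is uniform in the metric. Call a globally hyperbolic spacetime \emph{$(k,\epsilon)$-close} if it contains $\cO$ as a causally convex subset, with the same time orientation, and its metric obeys $\|g-g_*\|_{C^k(\cO)}<\epsilon$.

\begin{lemma}\label{lem:qei}
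Let $z(t)$ be a $g_*$-timelike curve in $\cO$, and let $f$ be a real smooth function supported sufficiently near a given $t_0$. There are $k,\epsilon,C$ such that
\[
\int f^2\,\T(E_0,E_0)\,dt\ge-C
\]
for every state of the scalar field on every $(k,\epsilon)$-close spacetime. Here $E_0$ is the $g$-unit tangent of the curve.
\end{lemma}

\begin{proof}
Take the segment so short that its causal diamond lies in a convex normal neighborhood for all $g$ near $g_*$. Causal convexity of $\cO$ makes this choice independent of the rest of the spacetime. Complete $E_0$ to a $g$-orthonormal frame $E_a$ by the Gram--Schmidt process.

Let $w$ be the two-point function. Let $H$ be the Hadamard series, truncated at a fixed high order, so that $w-H$ is $C^4$ near pairs of points of the segment. Apply $\frac12\sum_aE_a\otimes E_a$ to $w$ and to $H$, and restrict to such pairs. Call the results $W(t,t')$ and $W_H(t,t')$, and put $F=W-W_H$. The distribution $W$ is well defined and of positive type \cite{fewster}. The energy density is ${\rm Re}\,F(t,t)$ plus local curvature terms, which are uniformly bounded.

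For a kernel $X$ write
\[
\widehat X(\nu)=\iint f(t)f(t')e^{-i\nu(t-t')}X(t,t')\,dt\,dt' .
\]
Then $\widehat W\ge0$. Since ${\rm Re}\,F=W-W_H-i\,{\rm Im}\,F$, Fourier inversion gives
\begin{align}
\int f^2\,{\rm Re}\,F(t,t)\,dt&=\frac1\pi\,{\rm Re}\int_0^\infty\widehat{{\rm Re}\,F}\,d\nu\nonumber\\
&\ge-\frac1\pi\int_0^\infty\left(|\widehat{W_H}|+|\widehat{{\rm Im}\,F}|\right)d\nu . \label{eq:qei}
\end{align}

On the segment, the world function is $-(t-t')^2$ times a smooth positive function. Hence
\[
W_H=S_1\,(t-t'-i0)^{-6}+S_2\log(t-t'-i0)+S_3
\]
with smooth $S_j(t,t')$. These functions come from the geodesic equation and finitely many transport equations. Each of their $C^m$ norms is therefore controlled by finitely many derivatives of $g$. The two singular factors have tempered Fourier transforms supported in $\nu\le0$. It follows that $|\widehat{W_H}|\le C(1+\nu)^{-2}$ for $\nu\ge0$, uniformly in $g$ when $k$ is large.

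Next, $2\,{\rm Im}(w-H)$ is the commutator function minus its truncated Hadamard series, and does not depend on the state. It is the difference of an advanced and a retarded remainder. Each remainder solves a wave equation with zero initial data. Its source is a smooth coefficient times a high power of the world function, cut off to the cone (\cite{bgp}, Ch.~2). Energy estimates bound the remainders in $C^4$ by finitely many derivatives of $g$. Thus ${\rm Im}\,F$ is uniformly bounded in $C^2$, and $|\widehat{{\rm Im}\,F}|\le C(1+\nu)^{-2}$. Both terms in Eq.~(\ref{eq:qei}) are now bounded.
\end{proof}

We turn to classical solutions on $g_*$. For the Dirac field, let $\Psi$ be the components of $e^{-3\zeta/2}\psi$ in the spin frame of Eq.~(\ref{eq:frame}). By conformal invariance, $\Psi$ solves the Dirac equation of the periodic metric $e^{2\zeta}g_*$. For the scalar field, let $\Psi=e^{-\zeta}(\chi,e_0\chi,e_i\chi)$. In both cases, pulling back by $\Theta$ and rescaling translates $\Psi$ by $2\pi$ in $\tau$, and
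\begin{equation}
e_0\Psi+\Gamma^ie_i\Psi=V\Psi . \label{eq:system}
\end{equation}
The $\Gamma^i$ are constant Hermitian matrices, and $\Gamma_\xi=x_i\Gamma^i/\xi$ has norm one. The matrix $V$ is smooth and periodic in $\tau$. Data on $B$ at $\tau=0$ determine the solution on $[0,\infty)\times B$.

\begin{lemma}\label{lem:red}
If all smooth solutions of one of these field equations have $\Psi(\tau)$ bounded in $L^2(B)$, then all have $\Psi(\tau)$ bounded in every $C^k(B)$. The same holds with ``tending to zero'' in place of ``bounded''.
\end{lemma}

\begin{proof}
We adapt the red-shift commutation argument used for black holes \cite{dr}. Let $\Omega_a$ be the rotation vector fields. Equation~(\ref{eq:system}) commutes with the total rotation generators $J_a$, which differ from $\Omega_a$ by constant anti-Hermitian matrices. By Eq.~(\ref{eq:frame}), $Q$ multiplies only angular derivatives, so
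\begin{equation}
\left(\partial_\tau+\mu x^i\partial_i+\mu\Gamma^i\partial_i+\beta^a\Omega_a\right)\Psi=V\Psi \label{eq:split}
\end{equation}
with smooth, periodic, Hermitian $\beta^a$.

Put $\cJ=(1-\sum_aJ_a^2)^{1/2}$. Its eigenspaces are preserved by the evolution and are orthogonal in each Sobolev space $H^m(B)$. Suppose first that $\cJ\Psi=\nu\Psi$. Let $Z=\partial^k\Psi$ be the full array of $k$th spatial derivatives, and let $\|\cdot\|$ be the $L^2(B)$ norm.

Commuting $\partial^k$ through $\mu x^i\partial_i$ produces $\mu kZ$. Commuting it through $\Omega_a$ produces $\beta^a\Lambda_aZ$, where $\Lambda_a$ is real, antisymmetric and acts only on the derivative indices. Thus $\beta^a\Lambda_a$ is anti-Hermitian and drops out of the energy identity. The terms in which $\beta^a$ or $V$ is differentiated have norm at most $C_k\nu\|\Psi\|_{H^{k-1}}$. The boundary term has a favorable sign because $\rho+\Gamma_\xi>0$. Therefore
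\[
\frac12\frac{d}{d\tau}\|Z\|^2\le(C_0-\mu k)\|Z\|^2+C_k\nu\|\Psi\|_{H^{k-1}}\|Z\|,
\]
with $C_0$ independent of $k$. Interpolation gives $C_k\nu\|\Psi\|_{H^{k-1}}\le\|Z\|+C_k'\nu^k\|\Psi\|$. Take $k$ even with $\mu k\ge C_0+2$, and sum over the eigenspaces. For any smooth solution we obtain
\[
\frac{d}{d\tau}\|\partial^k\Psi\|^2\le-\|\partial^k\Psi\|^2+C_k''\|\cJ^k\Psi\|^2 .
\]
Since $\cJ^k\Psi$ is itself a smooth solution, Gronwall's inequality and Sobolev embedding give both claims.
\end{proof}

A time periodic background has no conserved energy, and it might trap or amplify waves. For the Dirac field we can exclude both without any quantitative knowledge of $Q$.

\begin{lemma}\label{lem:decay}
Every smooth Dirac solution has $\Psi(\tau)\to0$ in every $C^k(B)$.
\end{lemma}

\begin{proof}
Let $\vartheta=\mu^{-1}(\mu+Q\xi^2)^{-2}$ be the volume density of $e^{2\zeta}g_*$. Conservation of the Dirac current gives, for $1<\rho'\le\rho$,
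\begin{align}
\frac{d}{d\tau}\int_{\xi\le\rho'}|\Psi|^2\vartheta
&=-\mu\oint_{\xi=\rho'}\Psi^\dagger(\rho'+\Gamma_\xi)\Psi\,\vartheta\nonumber\\
&\le-\mu(\rho'-1)\oint_{\xi=\rho'}|\Psi|^2\vartheta . \label{eq:flux}
\end{align}
So the evolution is a contraction in a norm equivalent to that of $L^2(B)$. By Lemma~\ref{lem:red}, all derivatives of $\Psi$ are bounded, and it suffices to prove decay in $L^2$. By contraction and density we may assume that $\Psi$ lies in one eigenspace of $\cJ$.

A subsequence of the translates $\Psi(\tau+2\pi n,x)$ converges, locally with all derivatives, to a solution $\Psi^\infty$ on $\mathbb R\times B$. Each derivative of $\Psi^\infty$ is bounded. The flux in Eq.~(\ref{eq:flux}) is integrable in $\tau$ for every $\rho'$, so $\Psi^\infty=0$ for $\xi\ge1$. By Taylor's theorem,
\[
m(\xi)=\sup_\tau\|\Psi^\infty(\tau,\xi,\cdot)\|_{L^2(S^2)}
\]
vanishes faster than any power of $1-\xi$.

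Fix $\xi_0\in(0,1)$ and put $\Psi_\pm=\frac12(1\pm\Gamma_\xi)\Psi^\infty$, noting that $\Gamma_\xi^2=1$. The angular dependence lies in a finite dimensional space. For $\xi\ge\xi_0$, Eq.~(\ref{eq:split}) therefore gives
\[
\left\|\left(\partial_\tau+\mu(\xi\pm1)\partial_\xi\right)\Psi_\pm\right\|_{L^2(S^2)}\le Cm(\xi).
\]
The characteristics of $\Psi_+$ reach $\xi=1$ in the future. Those of $\Psi_-$ approach $\xi=1$ as $\tau\to-\infty$. Integrating along them, we find
\[
m(\xi)\le CI(\xi),\qquad I(\xi)=\int_\xi^1\frac{m(s)}{1-s}\,ds .
\]
Hence $(1-\xi)^{-C}I(\xi)$ is non-decreasing. It is also non-negative and tends to zero as $\xi\to1$, so it vanishes. Since $\xi_0$ was arbitrary, $\Psi^\infty=0$. The norm in Eq.~(\ref{eq:flux}) is monotone, so it tends to zero.
\end{proof}

Finally consider Eqs.~(\ref{eq:lin}). On each outgoing cone use the coordinate $s=u_-/u_+\in[0,1]$, which covers $\xi\le1$. Let $y_n(s)$ be the value of $(-1)^nh_1$ on the cone $u_+=-e^{-2\pi\mu n}$. The region between the first two cones lies in $\overline\cO$, because $\log2<2\pi\mu$.

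\begin{lemma}\label{lem:map}
There are linear maps $M$ and $\cS$, bounded in the $C^k$ norms and independent of $n$, such that
\begin{equation}
y_{n+1}=My_n+e^{2Kn}\cS T_n . \label{eq:rec}
\end{equation}
For large $k$, the spectrum of $M$ on $C^k[0,1]$ in $|z|\ge1$ consists of finitely many eigenvalues of finite multiplicity. These eigenvalues and their spectral subspaces do not depend on $k$.
\end{lemma}

\begin{proof}
The left side of Eq.~(\ref{eq:transport}) transports $h_1$ along the rays $u_-={\rm const}$. These rays leave $[0,1]$ at $s=1$ and none enters, so no boundary condition is needed. If the right side is dropped, the map over one echo is
\[
(M_0y)(s)=\varpi(s)\,y(e^{-2\pi\mu}s)
\]
with a smooth function $\varpi$.

Set $\T=0$ and let $h_1\in C^k$. The average $r^{-1}\int_0^r$ is bounded on every $C^k$. Thus $\phi_1\in C^k$, while $a_1$, $b_1$ and $rb_{1,r}=a_1-b_1$ lie in $C^{k+1}$. Also $b_{,r}=0$ on the axis, so $b_{,r}\phi_1=(b_{,r}/r)\int_0^rh_1\in C^{k+1}$. The right side of Eq.~(\ref{eq:transport}) therefore gains one derivative. Duhamel's formula now solves the equations, with or without the source, and shows that $M-M_0$ is compact. The symmetry $(g,\phi)\mapsto(e^{2K}\Theta^*g,-\Theta^*\phi)$ fixes the background and gives Eq.~(\ref{eq:rec}).

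Let $M_1y$ be the $k$-fold integral from $0$ of $e^{-2\pi\mu k}\varpi(s)y^{(k)}(e^{-2\pi\mu}s)$. Then $M_0-M_1$ also gains a derivative and is compact. With the norm $\max_{j\le k}\sup|y^{(j)}|$ we have $\|M_1\|\le e^{-2\pi\mu k}\sup|\varpi|$, which is less than one for large $k$. So the essential spectral radius of $M$ is less than one. The spectral projections in question have finite rank and agree on the dense subspace $C^{k+1}\subset C^k$, which gives the last claim.
\end{proof}

The eigenvalues of $M$ are the multipliers of the classical spherical perturbations. A mode with exponent $\lambda$ has $|z|=e^{\lambda K}$.

\section{Results}

We begin with the scalar field on the fixed critical background.

\begin{theorem}\label{th:lower}
There are a timelike curve in $\cO$, a test function $f$, and constants $c>0$ and $C$ such that
\[
\int f^2\,T_n(E_0,E_0)\,dt\ge cn-C
\]
for all $n\ge0$ and every Hadamard state of the scalar field on $(\cM,g_*)$.
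\end{theorem}

\begin{proof}
By Lemma~\ref{lem:sign}, choose a short curve on which $A(E_0,E_0)>0$, and a nonzero $f$ supported on it. In Eq.~(\ref{eq:Tn}) the second term contributes $cn$. The first contributes at least $-C$, by Lemma~\ref{lem:qei} applied to $\omega_n$.
\end{proof}

Thus $T_n$ is never bounded, and in particular never periodic. In small echoes of size $L=e^{-Kn}$, the averaged energy density is at least of order $L^{-4}\log(1/L)$, with constants common to all states. A fixed change of the finite counterterms alters only $C$.

Because Lemma~\ref{lem:qei} is uniform in the metric, the argument survives the full back-reaction.

\begin{theorem}\label{th:exact}
There are $k$, $\epsilon>0$ and $C$, depending only on $\cO$ and the renormalization prescription, with the following property. Let a globally hyperbolic metric $g$ and a Hadamard state of the scalar field solve Eq.~(\ref{eq:sce}), where $\alpha>0$ and $T^{\rm cl}$ obeys the weak energy condition. If $L^{-2}g$ is $(k,\epsilon)$-close, then
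\begin{equation}
\alpha\left(|\log(L/\ell)|-C\right)\le CL^2 . \label{eq:stop}
\end{equation}
In particular $L\ge\min\left(e^{-C-1}\ell,\sqrt{\alpha/C}\right)$.
\end{theorem}

\begin{proof}
Recall that $\ell=1$, and put $\tilde g=L^{-2}g$. The covariant Einstein tensor is scale invariant, so Eqs.~(\ref{eq:sce}) and (\ref{eq:scale}) give
\[
G[\tilde g]=8\pi T^{\rm cl}+\frac{8\pi\alpha}{L^2}\left(\T[\tilde g]-A[\tilde g]\log L\right).
\]
For $L\le1$ use the curve of Theorem~\ref{th:lower}, with $\int f^2dt=1$. For $L>1$ use instead a curve on which $A(E_0,E_0)<0$. If $k\ge4$ and $\epsilon$ is small, then along the chosen curve
\[
-A[\tilde g](E_0,E_0)\log L\ge c|\log L|,\qquad G[\tilde g](E_0,E_0)\le C .
\]
Contract the equation twice with $E_0$ and average with $f^2$. The classical term is non-negative, and Lemma~\ref{lem:qei} bounds the term $\T[\tilde g]$ from below. This gives Eq.~(\ref{eq:stop}). If $L<e^{-C-1}$, the bracket in Eq.~(\ref{eq:stop}) exceeds one, so $L^2\ge\alpha/C$.
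\end{proof}

No symmetry of the solution or the state is assumed. The case $T^{\rm cl}=0$, in which the quantum field itself collapses, is included. A sequence of such echoes that starts at size $L_0$ has at most
\[
K^{-1}\log\frac{L_0}{\min(\ell,\sqrt\alpha)}+O(1)
\]
members, however the data and the state are tuned.

The proof uses only a neighborhood of one axis point, so it applies to other profiles as well. Christodoulou's self similar naked singularities \cite{christ94} have $q^2=2k_0^2/t^2$ with $0<k_0^2<1/3$. The first numerator in Eq.~(\ref{eq:axis}) is then $4k_0^2(56-33k_0^2)/t^4>0$. These profiles are therefore also excluded as $L\to0$.

We next determine the stress tensor itself. All limits and error terms below hold in every $C^k(\overline\cO)$.

\begin{theorem}\label{th:dirac}
For any two Hadamard states of the Dirac field on $(\cM,g_*)$, with rescaled stress tensors $T_n$ and $T_n'$,
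\begin{equation}
T_n-T_n'\to0,\qquad T_{n+1}-T_n\to KA\not\equiv0 . \label{eq:forget}
\end{equation}
Moreover, for every $\varepsilon>0$,
\begin{equation}
T_n=nKA+O(n^\varepsilon). \label{eq:asym}
\end{equation}
For the scalar field, Eq.~(\ref{eq:forget}) holds for all pairs of states if and only if every smooth solution of $\Box\chi=0$ has $\Psi(\tau)\to0$ in $L^2(B)$. In that case $T_n=nKA+o(n)$.
\end{theorem}

\begin{proof}
We reduce state independence to classical decay, as was done for Cauchy horizons in \cite{hwz}. Let $w_n$ be the two-point function of $\Psi$ in the state $\omega_n$. It is the translate of $w_0$ by $2\pi n$ in both time arguments.

Let $D$ be any smooth bisolution. Extend its Cauchy data on $B\times B$ to a smooth periodic function and expand in a Fourier series. This writes $D$ as a sum of products of solutions with plane wave data, with rapidly decreasing coefficients. Each factor tends to zero with all its derivatives, by Lemma~\ref{lem:decay}. By the Banach--Steinhaus theorem, $\sup_\tau\|\Psi(\tau)\|_{C^k}$ is bounded by some $C^{k'}$ norm of the data, hence by a power of the wave number. Dominated convergence shows that the translates of $D$ tend to zero with all derivatives.

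Apply this to $D=w_0-w_0'$ and to $D=w_1-w_0$. We get $w_n-w_n'\to0$ and $w_{n+1}-w_n\to0$. With Eq.~(\ref{eq:Tn}) and Lemma~\ref{lem:sign}, this proves Eq.~(\ref{eq:forget}).

For Eq.~(\ref{eq:asym}) put $D_n=w_n-w_0$. Summing the increments gives $\|D_n\|_{C^m}\le C_mn$ for all $m$. As $\rho$ was arbitrary, this also holds on a slightly larger compact region than $\overline\cO\times\overline\cO$. The anticommutation relations give a second bound,
\[
|D_n(f,f')|\le C\|f\|_{L^2}\|f'\|_{L^2},
\]
for test spinors supported there, with $C$ independent of $n$. Convolve $D_n$ in each argument with a kernel of width $\delta$ and unit integral whose moments of orders $1,\dots,m-1$ vanish. The second bound controls the smoothed kernel and the first controls the error, so
\[
\|D_n\|_{C^k}\le C\left(\delta^{-4-k}+n\delta^m\right).
\]
The choice $\delta=n^{-1/(m+k+4)}$ gives $O(n^{(k+4)/(m+k+4)})$, and $m$ is arbitrary.

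For the scalar field, the decay hypothesis and Lemma~\ref{lem:red} replace Lemma~\ref{lem:decay}. The same proof gives Eq.~(\ref{eq:forget}), and hence $T_n=nKA+o(n)$. Conversely, let $\chi$ be a real smooth solution, extended to $\cM$. Displacing a state with zero mean field by $\chi$ adds the classical stress tensor of $\chi$ to $\T$. If Eq.~(\ref{eq:forget}) holds, the energy density shows that $e^{-\zeta}\partial\chi\to0$ uniformly on $B$. Integration in $\tau$ then gives $e^{-\zeta}\chi\to0$.
\end{proof}

We can now solve for the back-reaction. Let $P$ be the spectral projection of $M$ for $|z|>e^{2K}$. By Lemma~\ref{lem:map}, its range is a finite dimensional space of smooth classical growing modes.

\begin{theorem}\label{th:back}
Take any rotation invariant Hadamard state of the Dirac field and any smooth initial profile $y_0$. Put
\begin{equation}
Y=Py_0+\sum_{j\ge0}e^{2Kj}M^{-j-1}P\cS T_j . \label{eq:Y}
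\end{equation}
Then $e^{-2Kn}(y_n-M^nY)$ grows at most like a power of $n$ in every $C^k$. If no eigenvalue of $M$ has modulus $e^{2K}$, then
\begin{equation}
y_n=M^nY+e^{2Kn}\left(n\,y_*+O(n^\varepsilon)\right),\qquad
y_*=K\left(e^{2K}-M\right)^{-1}\cS A . \label{eq:univ}
\end{equation}
In this case the $O(n^\varepsilon)$ terms for any two choices of state and initial profile differ by $o(1)$. The same statements hold for the scalar field under the decay hypothesis of Theorem~\ref{th:dirac}, with $o(n)$ in place of $O(n^\varepsilon)$.
\end{theorem}

\begin{proof}
The series (\ref{eq:Y}) converges, since $T_j=O(j)$ and $e^{2K}M^{-1}$ has spectral radius less than one on the range of $P$. Solving Eq.~(\ref{eq:rec}) gives
\[
e^{-2Kn}(y_n-M^nY)=e^{-2Kn}M^n(1-P)y_0+\sum_{j\ge0}\mathcal G_{n-j}\cS T_j ,
\]
where
\[
\mathcal G_i=\begin{cases}e^{-2Ki}M^{i-1}(1-P),& i\ge1,\\ -e^{-2Ki}M^{i-1}P,& i\le0.\end{cases}
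\]
The norm of $\mathcal G_i$ decays exponentially as $i\to-\infty$. It grows at most polynomially as $i\to+\infty$, because the spectrum on $|z|=e^{2K}$ consists of finitely many finite Jordan blocks. This proves the first claim.

If that circle is free of spectrum, then $\mathcal G_i$ decays exponentially in both directions, $\sum_i\mathcal G_i=(e^{2K}-M)^{-1}$, and the term in $y_0$ tends to zero. Substituting $T_j=nKA+(j-n)KA+O((1+j)^\varepsilon)$ gives Eq.~(\ref{eq:univ}). Substituting $T_j-T_j'\to0$ gives the comparison of two states. The scalar case is identical.
\end{proof}

The corrections to the field and metric throughout the $n$th echo are continuous linear functions of $y_n$ and $e^{2Kn}T_n$, so they have the same form. The term proportional to $n$ cannot be pure gauge, since it solves the linearized equations with a source proportional to $A\not\equiv0$.

By Eq.~(\ref{eq:Y}), we can always make $Y=0$ by a change of order $\alpha$ in the initial data, within the range of $P$. The remaining correction to an echo of size $L$ is then of relative order $\alpha/L^2$, up to logarithms.

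To compare with \cite{ap}, suppose that the numerical spectrum of \cite{gundlach} is correct. This input is not used in any proof above. The range of $P$ is then spanned by the one mode with $\lambda\approx2.67>2$, and there is no resonance. Add to the initial data a classical perturbation $(p-p^*)\eta$ with $P\eta\ne0$, and define $\kappa$ by $Y=-\kappa P\eta$. To first order, the unstable part of the solution is
\[
(p-p^*-\kappa\alpha)\,M^nP\eta .
\]
So $\alpha$ enters the unstable mode only as a linear shift of $p^*$. The usual scaling argument, which is heuristic, then suggests $M_{\rm bh}\propto(p-p^*-\kappa\alpha)^\gamma$ well above the Planck scale. The exponent in $\alpha$ would be the classical $\gamma$, in contrast with the $p$ dependent fits of \cite{ap}. We do not determine the sign of $\kappa$.

\section{Summary}

On Choptuik's spacetime, the logarithmic term in the scalar stress tensor cannot be cancelled by any Hadamard state. The same term prevents exact semi-classical solutions from repeating Choptuik's echoes on arbitrarily small scales. For the Dirac field it is the leading term, and the state is forgotten. To first order in $\alpha$, the back-reaction amounts to a shift of the initial data and a correction of relative size $\alpha/L^2$, up to logarithms. The persistence of echoing seen in \cite{ap} and its disappearance expected in \cite{chiba} thus refer to different ranges of scale.

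Some questions remain open. For the quantum scalar field, the lower bound and the termination of echoing are unconditional, but the matching asymptotics rest on a classical decay property that we have not proved. Theorem~\ref{th:back} concerns perturbations of the exact critical solution and does not bound higher orders in $\alpha$. Theorem~\ref{th:exact} is a statement about Eq.~(\ref{eq:sce}), whose physical validity ends near the Planck scale. It does not say whether a horizon forms when the echoes stop.

\appendix
\section{Auxiliary Quantities on the Axis}

We derive Eq.~(\ref{eq:axis}). Put $\Phi=\sqrt2\,\phi$ and denote its covariant derivatives by subscripts, so that $R_{\mu\nu}=\Phi_\mu\Phi_\nu$ and $\Box\Phi=0$. Write $\simeq$ for equality up to multiples of $g_{\mu\nu}$, which vanish on null vectors. Then
\begin{align*}
H^{(1)}_{\mu\nu}&\simeq-2\nabla_\mu\nabla_\nu R+2RR_{\mu\nu},\\
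H^{(2)}_{\mu\nu}&\simeq\Box R_{\mu\nu}-\nabla_\mu\nabla_\nu R+2R_{\mu\sigma\nu\lambda}R^{\sigma\lambda}.
\end{align*}
Define four symmetric tensors,
\[
X_1=\Phi_{\mu\sigma}\Phi_\nu{}^\sigma,\quad
X_2=\Phi^\sigma\nabla_\sigma\Phi_{\mu\nu},\quad
X_3=R_{\mu\sigma\nu\lambda}\Phi^\sigma\Phi^\lambda,\quad
X_4=R\,\Phi_\mu\Phi_\nu .
\]
Commuting derivatives gives $\Box\Phi_\mu=R\Phi_\mu$, and
\[
\Box R_{\mu\nu}=2X_1+2X_4,\qquad \nabla_\mu\nabla_\nu R=2(X_1+X_2+X_3).
\]
Hence
\[
H^{(1)}\simeq-4(X_1+X_2+X_3)+2X_4,\qquad H^{(2)}\simeq-2X_2+2X_4 .
\]

The axis is a geodesic. In a parallel orthonormal frame along it, isotropy and the field equations give
\[
\nabla\Phi=-q\,\partial_t,\qquad
\Phi_{\mu\nu}=\dot q\;{\rm diag}\left(1,\tfrac13,\tfrac13,\tfrac13\right),\qquad
R_{i0j0}=\tfrac13q^2\delta_{ij},\qquad R=-q^2 .
\]
Evaluated on the null vector $v$, the four tensors are
\[
X_1=-\tfrac89\dot q^2,\qquad X_2=-\tfrac43q\ddot q,\qquad X_3=\tfrac13q^4,\qquad X_4=-q^4 .
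\]
Therefore
\[
H^{(1)}(v,v)=\tfrac{32}9\dot q^2+\tfrac{16}3q\ddot q-\tfrac{10}3q^4,\qquad
H^{(2)}(v,v)=\tfrac83q\ddot q-2q^4 .
\]
Substitution in Eq.~(\ref{eq:A}) gives Eq.~(\ref{eq:axis}). As a check, the flat Friedmann solution has $q^2=2/(3t^2)$. For it the Dirac expression vanishes, as the Bach tensor of a conformally flat metric must.

\end{document}
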